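\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title[Disjoint Covering Systems with One Repeated Modulus]{A Short Proof of Finiteness for Disjoint Covering Systems with One Repeated Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{disjoint covering systems, coset partitions, Euler's totient function}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cset}{\mathcal{C}}

\begin{document}

\begin{abstract}
We give a short counting proof of Hashimoto's theorem that, for fixed \(m\ge2\), only finitely many disjoint covering systems have moduli that are at least \(3\) and are distinct apart from \(m\) copies of the largest. A refinement of the count shows that the largest modulus is at most \(m(m-1)/2\).
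\end{abstract}
\maketitle

\section{Introduction}

Residue classes \(a_i+n_i\Z\) (\(1\le i\le t\)) form a \emph{disjoint covering system} (DCS) when they partition \(\Z\). Mirsky, Newman, Davenport, and Rado showed that the largest modulus is repeated whenever \(t>1\) (see \cite{Erdos}). We consider the systems with no other repetition:
\begin{equation}\label{eq:moduli}
3\le n_1<\cdots<n_{t-m}<n_{t-m+1}=\cdots=n_t\qquad(m\ge2).
\end{equation}
The modulus \(2\) is excluded because any such system can be rescaled into the even integers and completed by the odd integers, and this step can be repeated indefinitely.

The cases \(m\le5\) go back to Stein \cite{Stein}, Zn\'am \cite{Znam}, and Porubsk\'y \cite{Porubsky}. The classification was carried to \(m=9\) by Berger, Felzenbaum, and Fraenkel \cite{BFF}, and to \(m=12\) by Zeleke and Simpson \cite{ZS}. Ekhad, Fraenkel, and Zeilberger \cite{EFZ} computed the systems with \(m\le32\) and \(n_t\le600\), and conjectured the following statement, which Hashimoto \cite{Hashimoto} recently proved.

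\begin{theorem}\label{thm:dcs}
For every \(m\ge2\), the number of DCSs satisfying \eqref{eq:moduli} is finite.
\end{theorem}

The proof in \cite{Hashimoto} combines cell inequalities in parallelotopes, a Mertens-type estimate, and nested inductions over primes and divisors. It states no explicit bound. We give a proof that removes one prime at a time and counts uncovered points.

As in \cite{BFF,Hashimoto}, we work in a cyclic group. Every modulus divides \(n:=n_t\) (Lemma~\ref{lem:divides}), so a DCS satisfying \eqref{eq:moduli} is the same thing as a partition of \(\Z_n\) into cosets \(K_1,\dots,K_t\) with
\begin{equation}\label{eq:sizes}
\frac n3\ge|K_1|>\cdots>|K_{t-m}|>|K_{t-m+1}|=\cdots=|K_t|=1.
\end{equation}
Each \(\Z_n\) has finitely many partitions, so Theorem~\ref{thm:dcs} follows from the next result.

\begin{theorem}\label{thm:coset}
If \(\Z_n\) has a coset partition satisfying \eqref{eq:sizes}, then
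\[
\sum_{p^s\parallel n}(p^s-1)\le 2m-4,
\]
where \(p^s\) runs over the prime powers exactly dividing \(n\). In particular, \(n\) divides \(\operatorname{lcm}(1,2,\dots,2m-3)\).
\end{theorem}

Sections~\ref{sec:totient} and~\ref{sec:main} contain the whole proof and use nothing beyond the Chinese remainder theorem and basic properties of Euler's function \(\varphi\) and of roots of unity. Section~\ref{sec:quadratic}, which is not needed for finiteness, refines the same count.

\begin{theorem}\label{thm:quadratic}
If \(\Z_n\) has a coset partition satisfying \eqref{eq:sizes}, then \(n\le m(m-1)/2\).
\end{theorem}

Equality occurs for \(m=3,4,9\), and the constant \(1/2\) is asymptotically best possible (Section~\ref{sec:discussion}).

\begin{remark}
Both lemmas of Section~\ref{sec:totient} are known, and we include their proofs. Lemma~\ref{lem:divides} is in \cite{BFF}. Lemma~\ref{lem:totient} is a form of a theorem of Rogers (see \cite{HR}), and the version with \(\varphi\) is due to Berger, Felzenbaum, and Fraenkel \cite{BFF2}; see \cite[Remark~3.2]{Sun} for the history. Applying such an inequality to the classes whose moduli are divisible by the largest prime is the method by which Simpson \cite{Simpson} and the authors of \cite{BFF2} bounded that prime. The special role of \(2\) and \(3\) is visible in \cite{Hashimoto}, and in the work of Fraenkel and Simpson \cite{FS} and Lewis \cite{Lewis} on infinite systems.

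Our contribution is to apply this method to families that need not cover, and to induct on a lower bound for the number of points they miss. This controls all prime powers at once, and a saving at the size \(d=1\) lets us treat \(3\) like every other odd prime.
\end{remark}

\section{Cosets and a totient inequality}\label{sec:totient}

\subsection{Passing to a cyclic group}

\begin{lemma}\label{lem:divides}
In a DCS satisfying \eqref{eq:moduli}, every modulus divides \(n_t\).
\end{lemma}

\begin{proof}
Otherwise let \(N\) be the largest modulus not dividing \(n_t\). Then exactly one class has modulus divisible by \(N\). Put \(\zeta=e^{2\pi i/N}\) and sum \(\zeta^x\) over a common period of the classes. The total is \(0\). The class of modulus \(N\) contributes a nonzero amount, since \(\zeta^x\) is constant on it. Every other class contributes \(0\), since \(\zeta^{n_j}\ne1\) for its modulus \(n_j\). This is a contradiction.
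\end{proof}

\subsection{The totient inequality}

We use the following consequence of the Chinese remainder theorem. If \(q\) is a prime not dividing \(N\), and \(d\mid N\), then reduction \(\Z_{q^eN}\to\Z_N\) maps a coset of size \(q^id\) in a \(q^i\)-to-one manner onto a coset of size \(d\).

For \(Y\subseteq\Z_M\), let \(D(Y)\) be the set of sizes of the cosets contained in \(Y\), and put
\[
w(Y):=\sum_{d\in D(Y)}d.
\]

\begin{lemma}\label{lem:totient}
Every \(Y\subseteq\Z_M\) satisfies \(\sum_{d\in D(Y)}\varphi(d)\le|Y|\).
\end{lemma}

\begin{proof}
We induct on \(M\), the case \(M=1\) being clear. Write \(M=q^eN\) with \(q\) prime, \(e\ge1\), and \(q\nmid N\). Let \(Y_i\) be the set of points of \(\Z_N\) with at least \(q^i\) preimages in \(Y\). If \(q^id\in D(Y)\) and \(q\nmid d\), then \(d\in D(Y_i)\). Hence
\[
\sum_{d\in D(Y)}\varphi(d)
\le\sum_{i=0}^e\varphi(q^i)\sum_{d\in D(Y_i)}\varphi(d)
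\le\sum_{i=0}^e\varphi(q^i)\,|Y_i|
\le|Y|.
\]
The last step holds because a point lying in exactly \(Y_0,\dots,Y_j\) is counted with weight \(\varphi(1)+\dots+\varphi(q^j)=q^j\) and has at least \(q^j\) preimages in \(Y\).
\end{proof}

\begin{corollary}\label{cor:w}
If \(Y\subseteq\Z_M\) is nonempty and \(h\ge M/\varphi(M)\), then \(w(Y)\le1+h(|Y|-1)\).
\end{corollary}

\begin{proof}
We have \(1\in D(Y)\), so the other \(d\in D(Y)\) satisfy \(\sum\varphi(d)\le|Y|-1\). Each of them divides \(M\), so \(d\le h\varphi(d)\).
\end{proof}

\section{Main Result}\label{sec:main}

We discard the repeated singletons and show that what remains must miss many points. Unlike the covering property, the hypotheses that remain are inherited when a prime is removed from \(n\).

\subsection{Notation for the proof}

\begin{definition}
A \emph{packing} of \(\Z_n\) is a possibly empty family \(\Cset\) of pairwise disjoint cosets whose sizes are distinct and at most \(n/3\).
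\end{definition}

Let \(\Cset\) be a packing of \(\Z_n\) that leaves \(r\) points uncovered. Write \(n=p^sM\) with \(p\) prime, \(s\ge1\), and \(p\nmid M\). The members of \(\Cset\) of size divisible by \(p^s\) are full preimages of cosets in \(\Z_M\), and these cosets form a packing \(\Cset'\) of \(\Z_M\). Let \(Y\subseteq\Z_M\) be the set left uncovered by \(\Cset'\), and put \(y:=|Y|\).

\subsection{Removing one prime}

\begin{lemma}\label{lem:step}
With this notation,
\[
r\ge p^sy-\frac{p^s-1}{p-1}\,w(Y).
\]
\end{lemma}

\begin{proof}
The members of size divisible by \(p^s\) leave exactly \(p^sy\) points uncovered, namely the preimage of \(Y\). Any other member has size \(p^id\) with \(0\le i<s\) and \(d\mid M\). By disjointness it lies in the preimage of \(Y\), so its image is a coset of size \(d\) inside \(Y\). Thus \(d\in D(Y)\). Since the sizes are distinct, these other members cover at most \((1+p+\dots+p^{s-1})\,w(Y)\) points.
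\end{proof}

\subsection{Proof of the theorem}

\begin{theorem}\label{thm:packing}
If a packing of \(\Z_n\) leaves \(r\) points uncovered, then
\[
r\ge1+\frac12\sum_{p^s\parallel n}(p^s-1).
\]
\end{theorem}

\begin{proof}
We induct on \(n\). If \(n=2^a\) with \(a\ge0\), the sizes are distinct powers of \(2\), each at most \(n/4\). Their sum is less than \(n/2\), so \(r\ge(n+1)/2\), as required.

Otherwise the largest prime \(p\) dividing \(n\) is odd. Write \(n=p^sM\) as above. The induction hypothesis applies to \(\Cset'\), and in particular \(y\ge1\). All primes dividing \(M\) are less than \(p\), so
\[
\frac{M}{\varphi(M)}\le\prod_{k=2}^{p-1}\frac{k}{k-1}=p-1.
\]
Lemma~\ref{lem:step} and Corollary~\ref{cor:w} with \(h=p-1\) now give
\[
r\ge p^sy-(p^s-1)(y-1)-\frac{p^s-1}{p-1}
=y+(p^s-1)\,\frac{p-2}{p-1}
\ge y+\frac{p^s-1}{2}.
\]
Inserting the inductive bound for \(y\) completes the proof.
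\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:coset} and~\ref{thm:dcs}]
Delete \(m-1\) of the singletons from a partition satisfying \eqref{eq:sizes}. This leaves a packing with \(r=m-1\), and Theorem~\ref{thm:packing} gives \(\sum_{p^s\parallel n}(p^s-1)\le2m-4\). So every prime power dividing \(n\) is at most \(2m-3\), and only finitely many \(n\) are possible.
\end{proof}

\section{The quadratic bound}\label{sec:quadratic}

We keep the notation of Section~\ref{sec:main} and repeatedly use \((u+v)^2\ge4uv\).

\subsection{The primes \texorpdfstring{\(2\) and \(3\)}{2 and 3}}

\begin{lemma}\label{lem:23}
Let \(n=2^a3^b\) with \(a\ge0\) and \(b\ge1\), and let a packing \(\Cset\) of \(\Z_n\) leave \(r\) points uncovered. Then either \((2r+1)^2\ge12n\), or \(2r+1\ge2^{a+1}+3^b\) and \(\Cset\) has a member of size \(2^a\).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} with \(p^s=3^b\) and \(M=2^a\).

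\smallskip\noindent\textbf{Case 1:} \(Y\ne\Z_M\). Then \(a\ge2\) and \(w(Y)\le2^a-1\). Also \(y\ge2^{a-1}+1\) by Theorem~\ref{thm:packing}. The lemma gives \(2r+1\ge2^a+3^{b+1}\), so \((2r+1)^2\ge12n\).

\smallskip\noindent\textbf{Case 2:} \(Y=\Z_M\). Then \(y=2^a\) and \(w(Y)=2^{a+1}-1\), and the lemma gives \(2r+1\ge2^{a+1}+3^b\). If \(\Cset\) has no member of size \(2^a\), the count in the proof of Lemma~\ref{lem:step} improves by \(2^a\). In that event \(2r+1\ge2^{a+2}+3^b\), so \((2r+1)^2\ge16n\).
\end{proof}

\subsection{Larger primes}

\begin{theorem}\label{thm:sqrt}
If a packing of \(\Z_n\) leaves \(r\) points uncovered, then \((2r+1)^2\ge8n\).
\end{theorem}

\begin{proof}
If \(n\) is a power of \(2\), then \(2r+1\ge n+2\) by Theorem~\ref{thm:packing}, which suffices. If the largest prime factor of \(n\) is \(3\), both alternatives of Lemma~\ref{lem:23} suffice. So let \(n=p^sM\) with largest prime factor \(p\ge5\), and assume inductively that \((2y+1)^2\ge8M\). Put \(h:=c(p-1)\), where
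\[
c:=\begin{cases}
5/8,&p\ge7,\\
1/2,&p=5,\ 3\nmid M,\\
3/4,&p=5,\ 3\mid M.
\end{cases}
\]
Then \(h\ge M/\varphi(M)\); for \(p\ge7\) this follows from \(\frac21\cdot\frac32\cdot\frac54\prod_{k=7}^{p-1}\frac{k}{k-1}=\frac58(p-1)\). In each case \(3h\ge p+1\), so Corollary~\ref{cor:w} yields
\[
w(Y)\le hy+1-h\le(p-1)\Bigl(cy-\frac{1-c}{2}\Bigr).
\]
Substituting this in Lemma~\ref{lem:step}, we obtain
\begin{equation}\label{eq:mult}
2r+1\ge\lambda\,(2y+1),\qquad\lambda:=1+(1-c)(p^s-1).
\end{equation}
The induction closes if \(\lambda\ge p^{s/2}\), that is, if \((1-c)(p^{s/2}+1)\ge1\). This holds unless \(p^s=5\) and \(3\mid M\).

It remains to treat \(n=5M\) with \(M=2^a3^b\) and \(b\ge1\), where \(\lambda=2\). We show that \((2r+1)^2\ge48M\), which exceeds \(8n\). If \((2y+1)^2\ge12M\), this follows from \eqref{eq:mult}. Otherwise, by Lemma~\ref{lem:23}, we have \(2y+1\ge2^{a+1}+3^b\), and \(\Cset'\) has a member \(K\) of size \(2^a\).

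Let \(H\) be the subgroup of order \(3\) in \(\Z_M\), and put \(T:=K+H\), so that \(|T|=3\cdot2^a\). A coset of size divisible by \(3\) is invariant under \(H\), so if it misses \(K\) then it misses \(T\). We use this twice. First, the members of \(\Cset'\) that meet \(T\) have distinct sizes dividing \(2^a\), and therefore
\[
|Y\cap T|\ge3\cdot2^a-(2^{a+1}-1)=2^a+1.
\]
Second, every \(d\in D(Y)\) divisible by \(3\) belongs to \(D(Y\setminus T)\). Since \(d\le3\varphi(d)\) for \(d\mid M\), Lemma~\ref{lem:totient} gives
\[
w(Y)\le(2^{a+1}-1)+3\,|Y\setminus T|\le3y-2^a-4.
\]
By Lemma~\ref{lem:step}, \(r\ge5y-w(Y)\ge2y+2^a\). Hence, using the spare \(4\) in the bound for \(w(Y)\),
\[
2r+1\ge2(2y+1)+2^{a+1}\ge6\cdot2^a+2\cdot3^b,
\]
and so \((2r+1)^2\ge48M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Delete \(m-1\) singletons as before. Theorem~\ref{thm:sqrt} gives \((2m-1)^2\ge8n\), that is, \(n\le m(m-1)/2+1/8\). Both \(n\) and \(m(m-1)/2\) are integers.
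\end{proof}

\section{Discussion}\label{sec:discussion}

For \(m\le32\), Theorem~\ref{thm:quadratic} gives \(n\le496\). The search in \cite{EFZ} was exhaustive for \(n\le600\). Granting that computation, which we have not repeated, the lists given there are complete, as its authors expected.

The sharpness of Theorem~\ref{thm:quadratic} is shown by a family that appears in those lists; compare also \cite{FS}. Let \(n=2^a3^b\) with \(a\ge0\) and \(b\ge1\). For \(1\le i\le a\) and \(1\le j\le b\), take the classes
\[
\{x\equiv3^{j-1}\ (\mathrm{mod}\ 3^j)\},\qquad
\{x\equiv2\cdot3^{j-1}\ (\mathrm{mod}\ 3^j),\ \ x\equiv2^{i-1}\ (\mathrm{mod}\ 2^i)\}.
\]
They are pairwise disjoint, their moduli are distinct and include \(n\), and they miss \(2^a+(3^b-1)/2\) residues modulo \(n\). Adding these residues as classes of modulus \(n\) produces a DCS satisfying \eqref{eq:moduli} with \(2m-1=2^{a+1}+3^b\). For this system,
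\[
\frac{m(m-1)}2-n=\frac{(2^{a+1}-3^b)^2-1}{8}.
\]
Equality in Theorem~\ref{thm:quadratic} therefore holds for \((m,n)=(3,3),(4,6),(9,36)\). As \(\log3/\log2\) is irrational, \(2^{a+1}/3^b\) tends to \(1\) along a suitable sequence of pairs \((a,b)\), and along that sequence \(n/m^2\to1/2\).

Hashimoto \cite{Hashimoto} asks for the largest possible \(n\) for each individual \(m\), and conjectures that it has the form \(2^a3^b\). Our results show that this largest value, divided by \(m^2\), has upper limit \(1/2\), and that the limit is approached by numbers of that form. They do not determine the value for every \(m\).

\end{document}
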